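\documentclass[reqno]{amsart}
\usepackage[top=1.1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\imu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathscr F}
\renewcommand{\Re}{\operatorname{Re}}
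\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The stochastic Zakharov system via a corrected gradient]{A short proof of well-posedness for the three dimensional stochastic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, R\"ockner, Spitz and Zhang proved that the stochastic Zakharov system on $\R^3$ has a unique maximal solution in the energy space, whose norm tends to infinity if its lifespan is finite. We give a short proof of this theorem. The derivative loss is removed by adding to the gradient of the Schr\"odinger component a multiple of the component itself. The original It\^o equation can then be solved by Picard iteration, using Strichartz estimates and H\"older's inequality. The construction involves no rescaling transformation, frequency decomposition or local smoothing estimate. It requires only $H^1$-valued noise and gives unconditional uniqueness.
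\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Zakharov system}

The subject of this note is the Cauchy problem on $\R^3$
\begin{equation}\label{Zak}
\left\{\begin{aligned}
\imu\dd X+\Delta X\dd t&=\Re(Y)X\dd t-\imu\mu X\dd t+\imu X\dd W_1,\\
\imu\dd Y+|\na|Y\dd t&=-|\na||X|^2\dd t+\dd W_2,\\
(X(0),Y(0))&=(X_0,Y_0)\in H^1\times L^2,
\end{aligned}\right.
\end{equation}
with It\^o noise and Stratonovich correction given by
\[
W_j(t,x)=\sum_{k=1}^\infty\imu\phi_k^{(j)}(x)\beta_k^{(j)}(t),\qquad
\mu=\frac12\sum_{k=1}^\infty|\phi_k^{(1)}|^2 .
\]
The functions $\phi_k^{(j)}$ are real-valued. The $\beta_k^{(j)}$ are independent real Brownian motions with respect to a stochastic basis $(\Omega,\sF,\{\sF_t\},\PP)$ satisfying the usual conditions. This random version of Zakharov's model for Langmuir waves was proposed in \cite{HRSZ}. As is done there, we normalize the wave speed $\alpha$ to one. For another value, replace $|\na|$ by $\alpha|\na|$ and $W_2$ by $\alpha W_2$ throughout.

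The basic obstacle is that $X$ has to be estimated in $H^1$, although it is multiplied by a potential which is only in $L^2$. We recall how this has been handled so far.

\medskip
\paragraph{\bf The deterministic Zakharov system}
Ozawa and Tsutsumi \cite{OT} avoided the derivative loss in $H^2\times H^1$ by differentiating the Schr\"odinger equation in time. The energy space was reached with Fourier restriction norms by Bourgain and Colliander \cite{BC}, see also \cite{GTV}. Unconditional uniqueness is due to Masmoudi and Nakanishi \cite{MN}. Local theories without restriction norms rest on the paraproduct normal form of Guo and Nakanishi \cite{GN}, see \cite{CW}, or on frequency localized bilinear estimates derived from a div-curl lemma \cite{HTZ}.

\medskip
\paragraph{\bf The stochastic case}
Herr, R\"ockner, Spitz and Zhang \cite{HRSZ} established the well-posedness of \eqref{Zak} up to the maximal existence time, with a blow-up alternative. They pass to $e^{-W_1}X$ so that the normal form of \cite{GN} can be applied path by path. This produces a first order term, which they control by local smoothing estimates in lateral spaces, and the rescaling has to be renewed along a sequence of stopping times. The later papers \cite{HRSZ4,SZZ} treat dimensions $d\ge4$. They keep the rescaling and the lateral spaces, and use the adapted restriction spaces of \cite{CHN} in place of the normal form. We know of no other proof in dimension three.

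\subsection{Main result}

We assume only that the noise takes values in $H^1$.

\medskip
\paragraph{\bf Hypothesis (H$_0$)} For $j=1,2$ we have $\sum_k\|\phi_k^{(j)}\|_{H^1}^2<\infty$.

\begin{definition}\label{Def}
Let $\tau\ge0$ be a bounded stopping time. A solution of \eqref{Zak} on $[0,\tau]$ is a process $(X,Y)$ such that $(X,Y)(\cdot\wedge\tau)$ is adapted and continuous in $H^1\times L^2$ and, almost surely, for all $t\le\tau$,
\begin{align*}
X(t)&=X_0+\int_0^t\big(\imu\Delta X-\imu\Re(Y)X-\mu X\big)\dd s+\int_0^tX\dd W_1,\\
Y(t)&=Y_0+\int_0^t\imu|\na|\big(Y+|X|^2\big)\dd s-\imu W_2(t)
\end{align*}
in $H^{-1}$. A solution on $[0,\tau^*)$ is an adapted process with paths in $C([0,\tau^*);H^1\times L^2)$ which is a solution on $[0,\tau]$ for every bounded stopping time $\tau<\tau^*$.
\end{definition}

\begin{theorem}[Maximal solution and blow-up alternative]\label{Thm}
Assume {\rm(H$_0$)} and let $(X_0,Y_0)\in H^1\times L^2$. There are a stopping time $\tau^*>0$ and a solution $(X,Y)$ of \eqref{Zak} on $[0,\tau^*)$, with $X\in L^2_{\rm loc}([0,\tau^*);W^{1,6})$, such that the following statements hold almost surely.
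\begin{enumerate}[label=\rm(\roman*)]
\item If $(X',Y')$ is any solution on an interval $[0,\tau]$, then $\tau<\tau^*$ and $(X',Y')=(X,Y)$ on $[0,\tau]$.
\item If $\tau^*<\infty$, then $\lim_{t\uparrow\tau^*}\big(\|X(t)\|_{H^1}+\|Y(t)\|_{L^2}\big)=\infty$.
\item If also $\sum_k\|\phi_k^{(1)}\|_{H^2}^2<\infty$, then for all $t<\tau^*$ the path of $X$ lies in the space $\X(0,t)$ of \cite{HRSZ}, which is recalled in \eqref{Xdef}.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{Thm} contains the main theorem of \cite{HRSZ} (Theorem 1.2 and Remark 1.3 of the arXiv version). That result assumes, in addition to (H$_0$), that $\sum_k\|\phi^{(1)}_k\|_{H^3}^2<\infty$ and that the $\na\phi_k^{(1)}$ are summable in lateral norms, and it asserts uniqueness among solutions with $X\in\X$. Part (iii) serves only to identify our solution as a member of that class and is not used elsewhere. The further results of \cite{HRSZ}, on the ground state threshold and on non-conservative noise, are not reproved here.
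\end{remark}

\paragraph{\bf Organization of the paper}
Section \ref{Sec-Ideas} describes the ideas and their origins. Section \ref{Sec-Gradient} contains the identity behind the proof, and Section \ref{Sec-Est} turns it into a bilinear estimate. Existence and parts (i) and (ii) are proved in Section \ref{Sec-WP}, and part (iii) in Appendix \ref{App}.

\section{Key ideas of the proof}\label{Sec-Ideas}

{\bf (i) A corrected gradient.}
Suppose that $(\imu\partial_t+\Delta)u=nu$, where $n\in L^2$ and $\partial_tn\in H^{-1}$. The only bad term in the equation for $\na u$ is $u\na n$. If $a=\na(1-\Delta)^{-1}n$, then $\Delta a=a-\na n$, so the same term occurs with the opposite sign in the equation for $au$. Thus $G=\na u+au$ satisfies
\[
(\imu\partial_t+\Delta)G=nG+2(\na u\cdot\na)a+(\imu\partial_ta+a)u .
\]
The coefficients $n$, $\na a$, $\partial_ta$ and $a$ all belong to $L^2$. In dimension three such potentials are subcritical for the Strichartz estimates.

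This correction is a physical space relative of the normal form in \cite{GN}. Note also that $G=e^{-\psi}\na(e^\psi u)$ with $\psi=(1-\Delta)^{-1}n$. Exponential transforms of this kind were used for static white noise potentials by Hairer and Labb\'e \cite{HL} and by Debussche and Weber \cite{DW}. Transforming $u$ itself would create a first order term. Transforming only its gradient does not.

\medskip
{\bf (ii) Iteration of the It\^o equation.}
Since the correction needs only the product rule, it applies directly to It\^o processes. We therefore keep the stochastic integral and estimate it in Strichartz norms, as was done for the nonlinear Schr\"odinger equation in \cite{dBD,BM,Ho}. Our norm includes the $L^2_{t,x}$ norm of the forcing term, in the spirit of \cite{CHN}. The correction then appears only inside the proof of one estimate, and there is no transformed system whose equivalence with \eqref{Zak} has to be checked.

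\medskip
{\bf (iii) Stopping the iteration.}
We stop the Picard iterates as soon as their differences fail to decay geometrically. Similar decreasing sequences of stopping times were used by Glatt-Holtz and Ziane \cite{GZ} for Galerkin approximations. The probability of stopping early is small, uniformly for bounded data. Together with Fatou's lemma this yields the blow-up alternative.

\section{The corrected gradient}\label{Sec-Gradient}

We abbreviate $\phi_k=\phi_k^{(1)}$, $\beta_k=\beta_k^{(1)}$ and $L^q_tB=L^q(0,t;B)$. For a sequence $g=(g_k)$ we write $g\dd\beta=\sum_kg_k\dd\beta_k$ and $\|g\|_{L^2_tB}^2=\sum_k\|g_k\|_{L^2_tB}^2$. All integrands are progressively measurable. Set
\[
\cI f(t)=\int_0^te^{\imu(t-s)\Delta}f(s)\dd s,\qquad
\cJ g(t)=\int_0^te^{\imu(t-s)\Delta}g(s)\dd\beta(s).
\]
If $u$ is continuous and $f,g$ are almost surely square integrable in time, all with values in some $H^s$, then
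\begin{equation}\label{Ito}
\dd u=(\imu\Delta u+f)\dd t+g\dd\beta
\end{equation}
is equivalent to $u=e^{\imu t\Delta}u(0)+\cI f+\cJ g$. Indeed, after a projection to bounded frequencies this is the variation of constants formula for a bounded generator.

\begin{lemma}[Correction identity]\label{Lem-Id}
Let $I=[0,L]$ and $\lambda\ge1$. Let $n$ and $u$ be adapted, with paths in $C(I;L^2)\cap C^1(I;H^{-1})$ and $C(I;H^1)$, respectively. Assume \eqref{Ito}, with $f\in L^2(I;L^2)$ and $g\in L^2(I;H^1)$ almost surely. Then $a=\na(\lambda^2-\Delta)^{-1}n$ satisfies
\begin{equation}\label{a-bounds}
\lambda\|a\|_{L^2}+\lambda^{\frac12}\|a\|_{L^3}+\|a\|_{L^6}+\|\na a\|_{L^2}\lesssim\|n\|_{L^2},\qquad
\|\partial_ta\|_{L^2}\lesssim\|\partial_tn\|_{H^{-1}},
\end{equation}
uniformly in $\lambda$, and in $H^{-2}$ we have
\begin{align}
\dd(au)&=\big(\imu\Delta(au)+\imu\na(nu)+F\big)\dd t+ag\dd\beta,\label{Id}\\
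F&:=-\imu n\na u-2\imu(\na u\cdot\na)a+(\partial_ta-\imu\lambda^2a)u+af.\label{Fdef}
\end{align}
\end{lemma}

\begin{proof}
The $L^2$ bounds in \eqref{a-bounds} follow from Plancherel's theorem, and the other two from Sobolev's inequality and interpolation.

Let $\langle\cdot,\cdot\rangle$ be the bilinear distributional pairing. If $\psi$ is adapted with paths in $C(I;H^1)\cap C^1(I;L^2)$, then
\[
\dd\langle u,\psi\rangle=\big(\langle\imu\Delta u+f,\psi\rangle+\langle u,\partial_t\psi\rangle\big)\dd t+\langle g,\psi\rangle\dd\beta .
\]
For a spatial mollification of $\psi$, which is $C^1$ with values in $H^1$, this is the product rule with one factor of finite variation. The mollifications converge in $C(I;H^1)\cap C^1(I;L^2)$, so each term converges in probability. Taking $\psi=a_j\varphi$ with a Schwartz function $\varphi$, we obtain
\[
\dd(au)=(\imu a\Delta u+af+u\partial_ta)\dd t+ag\dd\beta .
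\]
Since $-\Delta a=\na n-\lambda^2a$, the Leibniz rule gives
\[
a\Delta u=\Delta(au)-2(\na u\cdot\na)a+\na(nu)-n\na u-\lambda^2au
\]
for Schwartz functions $n$ and $u$. Every term here is a continuous bilinear map of $(n,u)\in L^2\times H^1$ into $H^{-2}$, because $L^1\subset H^{-2}$ and $H^1\cdot H^2\subset H^1$. So the formula extends by density, and \eqref{Id} follows.
\end{proof}

\section{Multilinear estimates}\label{Sec-Est}

In this section processes are defined on $[0,1]$, the number $T\in(0,1]$ is deterministic, and $\tau\le T$ is a stopping time. Implicit constants depend at most on $\sum_k\|\phi_k\|_{H^1}^2$.

\subsection{Functional setting}
We use the Strichartz norms
\[
\|u\|_{S(t)}=\sup_{s\le t}\|u(s)\|_{L^2}+\|u\|_{L^2_tL^6},\qquad
\|u\|_{S^1(t)}=\|u\|_{S(t)}+\|\na u\|_{S(t)} .
\]
The inequalities $\|u\|_{L^\infty}^2\lesssim\|u\|_{L^6}\|\na u\|_{L^6}$ and $\|\na u\|_{L^3}^2\le\|\na u\|_{L^2}\|\na u\|_{L^6}$, with $H^1\subset L^6$, imply
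\begin{equation}\label{gain}
\|u\|_{L^2_tL^\infty}+\|\na u\|_{L^2_tL^3}\lesssim t^{\frac14}\|u\|_{S^1(t)} .
\end{equation}
By the Leibniz rule and H\"older's inequality it follows that
\begin{equation}\label{product}
\|bu\|_{L^2_tH^1}\lesssim t^{\frac14}\|b\|_{L^\infty_tH^1}\|u\|_{S^1(t)} .
\end{equation}

We quote two standard facts. The first is the Strichartz estimate \cite{KT}: for $u_0\in L^2$ and $F\in L^{4/3}_tL^{3/2}$, the function $e^{\imu t\Delta}u_0+\cI F$ is continuous in $L^2$ and
\begin{equation}\label{KT}
\|e^{\imu t\Delta}u_0+\cI F\|_{S(t)}\lesssim\|u_0\|_{L^2}+\|F\|_{L^{4/3}_tL^{3/2}}\le\|u_0\|_{L^2}+t^{\frac14}\|F\|_{L^2_tL^{3/2}} .
\end{equation}
The second is the It\^o inequality in $L^6$, which holds because this space has martingale type $2$, see \cite{NVW}:
\begin{equation}\label{type2}
\E\Big\|\int_0^th\dd\beta\Big\|_{L^6}^2\lesssim\E\|h\|_{L^2_tL^6}^2 .
\end{equation}
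They combine as in \cite{BM}.

\begin{lemma}[Stochastic Strichartz estimate]\label{Lem-Str}
Let $u_0\in L^2$, $F\in L^2_1L^{3/2}$ and $g\in L^2_1L^2$ almost surely. Then $u=e^{\imu t\Delta}u_0+\cI F+\cJ g$ has paths in $C([0,1];L^2)\cap L^2_1L^6$, and
\[
\E\|u\|_{S(\tau)}^2\lesssim\E\Big(\|u_0\|_{L^2}^2+T^{\frac12}\|F\|_{L^2_\tau L^{3/2}}^2+\|g\|_{L^2_\tau L^2}^2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{KT} it suffices to treat $\cJ g$. We may replace $g$ by $1_{[0,\tau]}g$ and, by localization, assume $\E\|g\|^2_{L^2_1L^2}<\infty$. Since $e^{-\imu t\Delta}\cJ g(t)$ is a continuous martingale in $L^2$, Doob's inequality controls the supremum. Using \eqref{type2} for each $t$, and then \eqref{KT}, we get
\[
\E\|\cJ g\|_{L^2_1L^6}^2\lesssim\E\sum_k\int_0^1\!\!\int_s^1\|e^{\imu(t-s)\Delta}g_k(s)\|_{L^6}^2\dd t\dd s\lesssim\E\|g\|_{L^2_1L^2}^2 .\qedhere
\]
\end{proof}

Let $\cZ$ be the space of adapted processes $u$ with paths in $C([0,1];H^1)$ which satisfy an equation \eqref{Ito} and for which
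\[
\|u\|_{\cZ(t)}:=\|u\|_{S^1(t)}+\|f\|_{L^2_tL^2}+\|g\|_{L^2_tH^1}
\]
is almost surely finite at $t=1$. No moments are required. The process $t\mapsto\|u\|_{\cZ(t)}$ is adapted, continuous and nondecreasing. By uniqueness of the semimartingale decomposition, $\|u\|_{\cZ(\tau)}$ depends only on the restriction of $u$ to $[0,\tau]$.

Let $\cV$ be the space of adapted processes $n$ with paths in $C([0,1];L^2)\cap C^1([0,1];H^{-1})$, and put
\[
\|n\|_{\cV(t)}:=\sup_{s\le t}\big(\|n(s)\|_{L^2}+\|\partial_sn(s)\|_{H^{-1}}\big).
\]

\subsection{Bilinear estimates}
The next proposition shows that no derivative is lost.

\begin{proposition}[Schr\"odinger nonlinearity]\label{Prop-Bil}
If $n\in\cV$ and $u\in\cZ$, then $\cI(nu)\in\cZ$ and
\[
\E\|\cI(nu)\|_{\cZ(\tau)}^2\lesssim T^{\frac12}\,\E\big(\|n\|_{\cV(\tau)}^2\|u\|_{\cZ(\tau)}^2\big).
\]
\end{proposition}

\begin{proof}
Put $w=-\imu\cI(nu)$ and $D=\|n\|_{\cV(\tau)}\|u\|_{\cZ(\tau)}$. By \eqref{KT}, H\"older's inequality and \eqref{gain},
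\[
\|w\|_{S(\tau)}+\|nu\|_{L^2_\tau L^2}\lesssim\|n\|_{L^\infty_\tau L^2}\big(T^{\frac14}\|u\|_{L^2_\tau L^6}+\|u\|_{L^2_\tau L^\infty}\big)\lesssim T^{\frac14}D .
\]
It remains to estimate $\na w$ in $S(\tau)$. We apply Lemma \ref{Lem-Id} with $\lambda=T^{-1/2}$. The Duhamel form of \eqref{Id} is
\begin{equation}\label{key}
\na w=-au+e^{\imu t\Delta}(au)(0)+\cI F+\cJ(ag).
\end{equation}
From \eqref{a-bounds} and \eqref{gain} we obtain
\[
\|au\|_{S(\tau)}+\|ag\|_{L^2_\tau L^2}
\le\sup_{s\le\tau}\|a\|_{L^3}\Big(\sup_{s\le\tau}\|u\|_{L^6}+\|g\|_{L^2_\tau L^6}\Big)+\|a\|_{L^\infty_\tau L^6}\|u\|_{L^2_\tau L^\infty}
\lesssim T^{\frac14}D ,
\]
which also bounds $\|(au)(0)\|_{L^2}$. Each term of $F$ is a product of an $L^2$ function and an $L^6$ function. Hence
\begin{equation}\label{F-bound}
\|F\|_{L^2_\tau L^{3/2}}\lesssim\|n\|_{\cV(\tau)}\big(\|\na u\|_{L^2_\tau L^6}+\lambda\|u\|_{L^2_\tau L^6}+\|f\|_{L^2_\tau L^2}\big)\lesssim D,
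\end{equation}
where we used $\lambda\|u\|_{L^2_\tau L^6}\lesssim\lambda T^{1/2}\|u\|_{L^\infty_\tau H^1}$. Lemma \ref{Lem-Str}, applied to \eqref{key}, now gives the estimate. With $\tau=T=1$ it also shows that $\na w$ has paths in $C([0,1];L^2)\cap L^2_1L^6$, so that $w\in\cZ$.
\end{proof}

For the wave equation the energy estimate is enough. Given $u\in\cZ$, define
\[
v[u](t)=e^{\imu t|\na|}Y_0+\imu\int_0^te^{\imu(t-s)|\na|}|\na||u(s)|^2\dd s,\qquad n[u]=\Re v[u].
\]

\begin{lemma}[Wave nonlinearity]\label{Lem-Wave}
For $u,u'\in\cZ$, the process $v[u]$ is continuous in $L^2$, we have $n[u]\in\cV$, and
\[
\|n[u]\|_{\cV(\tau)}\lesssim\|Y_0\|_{L^2}+\|u\|_{\cZ(\tau)}^2,\qquad
\|n[u]-n[u']\|_{\cV(\tau)}\lesssim\big(\|u\|_{\cZ(\tau)}+\|u'\|_{\cZ(\tau)}\big)\|u-u'\|_{\cZ(\tau)} .
\]
\end{lemma}

\begin{proof}
By \eqref{product}, $\||\na|(u_1\overline{u_2})\|_{L^1_\tau L^2}\lesssim\|u_1\|_{S^1(\tau)}\|u_2\|_{S^1(\tau)}$. This gives the continuity of $v=v[u]$ and both bounds for $v$ in $L^\infty_\tau L^2$. Since $|\na||u|^2$ is real, the real part of $\partial_tv=\imu|\na|v+\imu|\na||u|^2$ is
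\begin{equation}\label{dtn}
\partial_t\Re v=-|\na|\Im v ,
\end{equation}
which takes care of the time derivative.
\end{proof}

\subsection{Noise terms}
Following \cite{HRSZ}, we subtract from $Y$ the stochastic convolution
\[
\cT(t)=-\imu\int_0^te^{\imu(t-s)|\na|}\dd W_2(s).
\]
It is continuous in $H^1$ and solves $\dd\cT=\imu|\na|\cT\dd t-\imu\dd W_2$. Define
\[
\rho=\inf\{t:\|\cT(t)\|_{H^1}\ge1\}\wedge1,\qquad q(t)=\mu+\imu\Re\cT(t\wedge\rho),\qquad
\cL u=-\cI(qu)+\cJ(\imu\phi u),
\]
where $\phi u=(\phi_ku)_k$. Note that $\rho>0$ almost surely.

\begin{lemma}\label{Lem-Noise}
If $u\in\cZ$, then $\cL u\in\cZ$ and $\E\|\cL u\|_{\cZ(\tau)}^2\lesssim T^{\frac12}\E\|u\|_{\cZ(\tau)}^2$.
\end{lemma}

\begin{proof}
We have $\|\mu\|_{L^2}+\|\na\mu\|_{L^{3/2}}\lesssim\sum_k\|\phi_k\|_{H^1}^2$. So $q$ is bounded in $L^2$ and $\na q$ in $L^{3/2}+L^2$, uniformly in $(t,\omega)$. H\"older's inequality, \eqref{gain} and \eqref{product} yield
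\begin{equation}\label{q-bound}
\|qu\|_{L^2_\tau W^{1,3/2}}\lesssim\|u\|_{S^1(\tau)},\qquad
\|qu\|_{L^2_\tau L^2}+\|\phi u\|_{L^2_\tau H^1}\lesssim T^{\frac14}\|u\|_{S^1(\tau)} .
\end{equation}
Now apply Lemma \ref{Lem-Str} to $\cL u$ and to $\na\cL u$.
\end{proof}

\section{Well-posedness up to the maximal existence time}\label{Sec-WP}

We begin with a version of the contraction principle for random time intervals.

\begin{lemma}[Stopped Picard iteration]\label{Lem-Picard}
Let $A,K\ge1$ and let $\Psi\colon\cZ\to\cZ$ be a map such that $\|\Psi(0)\|_{\cZ(1)}\le A$ and the initial value of $\Psi(u)$ does not depend on $u$. Suppose that
\begin{equation}\label{Lip}
\E\|\Psi(u)-\Psi(u')\|_{\cZ(\sigma)}^2\le KT^{\frac12}\,\E\|u-u'\|_{\cZ(\sigma)}^2
\end{equation}
whenever $T\in(0,1]$, $\sigma\le T$ is a stopping time, and $\|u\|_{\cZ(\sigma)},\|u'\|_{\cZ(\sigma)}\le2A$ almost surely. Then there are $u\in\cZ$ and a stopping time $\tau\le1$ with
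\[
u=\Psi(u)\ \text{on }[0,\tau],\qquad\|u\|_{\cZ(\tau)}\le2A,\qquad\PP(\tau<T)\le8KT^{\frac12}\ \text{ for all }T\in(0,1].
\]
In particular, $\tau>0$ almost surely.
\end{lemma}

\begin{proof}
Let $u^0=0$, $u^{m+1}=\Psi(u^m)$ and $d_m(t)=\|u^{m+1}-u^m\|_{\cZ(t)}$. Then $d_0\le A$, and $d_m(0)=0$ for $m\ge1$. Set
\[
\tau_0=1,\qquad\tau_m=\inf\{t:d_m(t)\ge2^{-m}A\}\wedge\tau_{m-1},\qquad\tau=\lim_m\tau_m .
\]
By continuity $d_m(\tau_m)\le2^{-m}A$, so $u^0,\dots,u^m$ are bounded by $2A$ in $\cZ(\tau_{m-1})$. With $\kappa=KT^{1/2}$, induction and \eqref{Lip} give
\[
\E\,d_m(\tau_{m-1}\wedge T)^2\le\kappa\,\E\,d_{m-1}(\tau_{m-1}\wedge T)^2\le\kappa^mA^2,\qquad m\ge1 .
\]
If $\tau<T$, then $\tau_m<T\le\tau_{m-1}$ for some $m\ge1$, and thus $d_m(\tau_{m-1}\wedge T)\ge2^{-m}A$. By Chebyshev's inequality, $\PP(\tau<T)\le\sum_{m\ge1}(4\kappa)^m\le8\kappa$ when $\kappa\le1/8$. For larger $\kappa$ the claimed bound is trivial.

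On $[0,\tau]$ the iterates and their coefficients $f^m,g^m$ in \eqref{Ito} converge geometrically, uniformly in $\omega$. Hence \eqref{Ito} passes to the limit. We continue the limit $u$ by $e^{\imu(t-\tau)\Delta}u(\tau)$ for $t>\tau$ and obtain $u\in\cZ$ with $\|u-u^m\|_{\cZ(\tau)}\le2^{1-m}A$ for all $m\ge0$. By \eqref{Lip}, $\E\|\Psi(u)-u^{m+1}\|_{\cZ(\tau)}^2\to0$. Therefore $u=\Psi(u)$ on $[0,\tau]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm}]
Write $U=(X,Y)$ and $\|U\|=\|X\|_{H^1}+\|Y\|_{L^2}$. We call a solution on $[0,\tau]$ \emph{regular} if $\|X\|_{S^1(\tau)}<\infty$ almost surely. In the first two steps the initial datum may be any $\sF_0$-measurable random variable with $\|(X_0,Y_0)\|\le R$, where $R\ge1$ is a constant.

\medskip
{\bf Step 1: Local existence.}
For $n\in\cV$ and $u\in\cZ$ set
\[
\Phi(n,u)=e^{\imu t\Delta}X_0-\imu\cI(nu)+\cL u,\qquad\Psi(u)=\Phi(n[u],u).
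\]
By \eqref{KT}, $\|\Psi(0)\|_{\cZ(1)}\le A:=CR$. Moreover,
\[
\Psi(u)-\Psi(u')=-\imu\cI\big(n[u](u-u')\big)-\imu\cI\big((n[u]-n[u'])u'\big)+\cL(u-u').
\]
Proposition \ref{Prop-Bil} and Lemmas \ref{Lem-Wave} and \ref{Lem-Noise} thus give \eqref{Lip} with $K=K(R)$. Take $u$ and $\tau$ from Lemma \ref{Lem-Picard} and replace $\tau$ by $\tau\wedge\rho$. Then $(X,Y)=(u,v[u]+\cT)$ is a regular solution on $[0,\tau]$, and
\begin{equation}\label{eps}
\PP(\tau<T)\le\varepsilon_R(T):=8KT^{\frac12}+\PP(\rho<T)\longrightarrow0\quad\text{as }T\to0 .
\end{equation}
The function $\varepsilon_R$ depends on $R$ and the $\phi_k^{(j)}$, but not on the datum or on the stochastic basis.

\medskip
{\bf Step 2: Local uniqueness.}
Let $(X',Y')$ be any solution on an interval $[0,\sigma]$ with the same datum. We claim that it equals $(X,Y)$ on $[0,\sigma\wedge\theta]$ for some stopping time $\theta$ with $0<\theta\le\tau$.

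The process $v'=Y'-\cT$ solves $\partial_tv'=\imu|\na|(v'+|X'|^2)$ on $[0,\sigma]$. Let
\[
\theta_0=\inf\{t:\|v'(t\wedge\sigma)\|_{L^2}\ge R+1\}\wedge\tau>0,
\]
and redefine $v'$ after time $\sigma\wedge\theta_0$ by continuing it with the free flow $e^{\imu t|\na|}$. Then \eqref{dtn} holds for $v'$ on $[0,1]$, so $n'=\Re v'$ lies in $\cV$ with $\|n'\|_{\cV(1)}\lesssim R$. By Proposition \ref{Prop-Bil} and Lemma \ref{Lem-Noise}, we may apply Lemma \ref{Lem-Picard} to the affine map $\Phi(n',\cdot)$, with the same $A$. Let $u'\in\cZ$ and $\tau'>0$ be the result. Fix $T$ with $KT^{1/2}=1/2$ and put $\theta=\theta_0\wedge\tau'\wedge T$.

On $[0,\sigma\wedge\theta]$, the difference $z=X'-u'$ is continuous in $H^1$ and satisfies
\[
\dd z=\big(\imu\Delta z-\imu\Re(Y')z-\mu z\big)\dd t+\imu\phi z\dd\beta,\qquad z(0)=0,
\]
with a drift that is continuous in $H^{-1}$. It\^o's formula for the squared norm in the triple $H^1\subset L^2\subset H^{-1}$ (\cite[Theorem 4.2.5]{PR}, after localization) gives
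\[
\dd\|z\|_{L^2}^2=\Big(2\Re\big\langle\imu\Delta z-\imu\Re(Y')z-\mu z,\bar z\big\rangle+\sum_k\|\phi_kz\|_{L^2}^2\Big)\dd t+2\Re\langle\imu\phi z,\bar z\rangle\dd\beta=0,
\]
because the $\phi_k$ are real and $2\mu=\sum_k\phi_k^2$. Hence $X'=u'$ on $[0,\sigma\wedge\theta]$. It follows that $v'=v[u']$ and $u'=\Psi(u')$ on this interval. Both $u$ and $u'$ are bounded by $2A$ in $\cZ(\sigma\wedge\theta)$, so \eqref{Lip} and the choice of $T$ force $u=u'$ there. This proves the claim.

\medskip
{\bf Step 3: Uniqueness and the maximal solution.}
Let $\sigma$ be a bounded stopping time. The processes $\beta_k^{(j)}(\sigma+\cdot)-\beta_k^{(j)}(\sigma)$ are independent Brownian motions for the filtration $\{\sF_{\sigma+t}\}$. A random time $\tau\ge0$ is a stopping time for this filtration exactly when $\sigma+\tau$ is one for $\{\sF_t\}$. As the equations in Definition \ref{Def} are autonomous, solutions can be shifted by $\sigma$ and concatenated at $\sigma$. If a solution $U$ is defined at time $\sigma$, we set $B=\{\|U(\sigma)\|\le R\}\in\sF_\sigma$ and use Steps 1 and 2 on the shifted basis with the datum $1_BU(\sigma)$.

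First let $U$ and $U'$ be solutions on $[0,\sigma']$ with the same datum, and take $\sigma=\inf\{t\le\sigma':U(t)\ne U'(t)\}\wedge\sigma'$. Then $1_BU(\sigma+\cdot)$ and $1_BU'(\sigma+\cdot)$ are shifted solutions on $[0,1_B(\sigma'-\sigma)]$ with the same datum. Step 2 and the definition of $\sigma$ show that $\sigma=\sigma'$ on $B$. Since $R$ is arbitrary, $U=U'$ on $[0,\sigma']$.

Next we use the standard construction of a maximal solution. Let $\mathscr S$ be the set of bounded stopping times $\sigma$ for which a regular solution exists on $[0,\sigma]$. It contains $0$, and with each element all smaller stopping times. It is also closed under maxima: if $U$ and $U'$ correspond to $\sigma$ and $\sigma'$, then by uniqueness
\[
U(\cdot\wedge\sigma)+U'(\cdot\wedge\sigma')-U(\cdot\wedge\sigma\wedge\sigma')
\]
is a regular solution on $[0,\sigma\vee\sigma']$. Hence $\tau^*:=\operatorname{ess\,sup}\mathscr S$ is the limit of a nondecreasing sequence $(\sigma_m)$ in $\mathscr S$.

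For $\sigma\in\mathscr S$, Step 1 continues the regular solution to $[0,\sigma+1_B\tau]$, so $\sigma+1_B\tau\le\tau^*$. By \eqref{eps},
\begin{equation}\label{life}
\PP\big(\|U(\sigma)\|\le R,\ \tau^*<\sigma+T\big)\le\varepsilon_R(T)\qquad\text{for all }\sigma\in\mathscr S,\ R\ge1,\ T\in(0,1].
\end{equation}
Letting $T\to0$ and then $R\to\infty$, we find $\sigma<\tau^*$ almost surely. In particular $\tau^*>0$. The solutions on the intervals $[0,\sigma_m]$ are consistent, and each bounded stopping time $\tau<\tau^*$ satisfies $\tau\le\sigma_m$ for large $m=m(\omega)$. So they define a solution $U$ on $[0,\tau^*)$, with $X\in L^2_{\rm loc}([0,\tau^*);W^{1,6})$.

\medskip
{\bf Step 4: The blow-up alternative.}
Let $\Gamma_R=\{\tau^*<\infty,\ \liminf_{t\uparrow\tau^*}\|U(t)\|<R\}$. For $l\ge m$ put
\[
\sigma_{m,l}=\inf\{t\in[\sigma_m,\sigma_l]:\|U(t)\|\le R\}\wedge\sigma_l\in\mathscr S ,
\]
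and let $E_{m,l}$ be the event in \eqref{life} for $\sigma=\sigma_{m,l}$. On $\Gamma_R$ we have $\tau^*<\sigma_m+T$ for all large $m$. For each $m$ we also have $\|U(\sigma_{m,l})\|\le R$ on $\Gamma_R$ for all large $l$. Thus $\Gamma_R\subset\liminf_m\liminf_lE_{m,l}$, and Fatou's lemma gives $\PP(\Gamma_R)\le\varepsilon_R(T)$. Sending $T\to0$ shows that $\PP(\Gamma_R)=0$ for every $R\in\mathbb N$, which is (ii).

Finally, any solution on an interval $[0,\tau]$ agrees with $U$ on each $[0,\tau\wedge\sigma_m]$ by Step 3. Its paths are bounded, so (ii) implies $\tau<\tau^*$, and (i) follows. Part (iii) is proved in Appendix \ref{App}.
\end{proof}

\appendix
\section{Local smoothing regularity of the solution}\label{App}

For dyadic $N$, let $P_N$ be the Littlewood--Paley projector, with symbol supported in $N/2<|\xi|<2N$. Let $P_{N,j}$ have symbol $\chi(\xi_j/N)$, where $\chi\in C_c^\infty(\R\setminus\{0\})$ equals $1$ for $1/4\le|r|\le2$. Denote by $x'$ the two variables other than $x_j$. For a time interval $I$ set
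\[
\|u\|_{N,I}^2=\|P_Nu\|_{L^2(I;L^6)}^2+N\sum_{j=1}^3\sup_{x_j}\|P_{N,j}P_Nu\|_{L^2_{t,x'}(I\times\R^2)}^2 .
\]
These seminorms are invariant under spatial translations and satisfy
\begin{equation}\label{abc}
\|e^{\imu t\Delta}h\|_{N,I}\lesssim\|P_Nh\|_{L^2},\qquad
\|u\|_{N,I}\lesssim N\|P_Nu\|_{L^2(I;L^2)},\qquad
\|u\|_{N,\bigcup I_l}^2\le\sum_l\|u\|_{N,I_l}^2 .
\end{equation}
The first bound follows from \eqref{KT} and the one dimensional smoothing estimate $\sup_x\||\partial_x|^{1/2}e^{\imu t\partial_x^2}h\|_{L^2_t(\R)}\lesssim\|h\|_{L^2(\R)}$ of \cite{KPV}, with Plancherel's theorem in $x'$. The second is Bernstein's inequality, and the third is immediate.

For compact $I$, the space $\X(I)$ of \cite{HRSZ} consists of the $u\in C(I;H^1)$ with
\begin{equation}\label{Xdef}
\sum_{N\ge1}N^2\|u\|_{N,I}^2<\infty .
\end{equation}
The definition in \cite{HRSZ} also includes terms with $N<1$. They are bounded by a multiple of $\|u\|_{N,I}^2$, so their sum is finite by \eqref{abc}.

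\begin{proof}[Proof of Theorem \ref{Thm}\,{\rm(iii)}]
The interval $[0,\tau^*)$ is exhausted by stopping times $\sigma<\tau^*$ for which $\sigma$, $\|X\|_{S^1(\sigma)}$, $\|Y\|_{L^\infty_\sigma L^2}$ and $\|\cT\|_{L^\infty_\sigma H^1}$ are bounded by a constant $L$. Fix one of them. Constants may now depend on $L$ and on $\sum_k\|\phi_k\|_{H^2}^2$. Since $NP_NX$ is the convolution of $P_N\na X$ with a kernel that is bounded in $L^1$, it suffices to show that $\sum_{N\ge1}\|\na X\|_{N,[0,\sigma]}^2<\infty$ almost surely.

Let $n=\Re(Y-\cT)$, $a=\na(1-\Delta)^{-1}n$ and $G=\na X+aX$. By \eqref{product} we have $aX\in L^2_\sigma H^1$, so by \eqref{abc} we may replace $\na X$ by $G$. Apply Lemma \ref{Lem-Id}, with $X$ and $Y-\cT$ continued freely after $\sigma$, and add the equation for $\na X$. On $[0,\sigma]$ this gives
\[
\dd G=(\imu\Delta G+H)\dd t+h\dd\beta,\qquad H=F-\na\big((\mu+\imu\Re\cT)X\big),\qquad h_k=\imu\phi_kG+\imu X\na\phi_k .
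\]
As in \eqref{F-bound} and \eqref{q-bound}, $\|H\|_{L^2_\sigma L^{3/2}}+\|h\|_{L^2_\sigma L^2}\lesssim1$. Extend $H$ and $h$ by zero, and $G$ by the free flow, to $I=[0,L]$. Put
\[
G_N^2=\E\|G\|_{N,I}^2,\qquad H_N^2=\E\|P_NH\|_{L^2(I;L^{3/2})}^2,\qquad h_N^2=\E\|P_Nh\|_{L^2(I;L^2)}^2 .
\]
We first show, by the dyadic argument of Rademacher--Menshov and Christ--Kiselev, that
\begin{equation}\label{log}
G_N\lesssim\|P_NG(0)\|_{L^2}+H_N+\log(2N)\,h_N,\qquad N\ge1 .
\end{equation}
Let $M(t)=e^{-\imu t\Delta}G(t)$. By \eqref{KT} and the It\^o isometry,
\[
\E\|P_N(M(t)-M(s))\|_{L^2}^2\lesssim(t-s)^{\frac12}\E\|P_NH\|_{L^2(s,t;L^{3/2})}^2+\E\|P_Nh\|_{L^2(s,t;L^2)}^2 .
\]
Divide $I$ into $2^l$ equal intervals, and let $M_l$ be the step function which takes on each of them the value of $M$ at the left endpoint. Then $M_0=G(0)$. On each such interval, $M_{l+1}-M_l$ vanishes on the left half, and on the right half it equals the increment of $M$ over the left half. Hence \eqref{abc} gives
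\[
\E\|e^{\imu t\Delta}(M_{l+1}-M_l)\|_{N,I}^2\lesssim2^{-l/2}H_N^2+h_N^2,\qquad
\E\|e^{\imu t\Delta}(M-M_l)\|_{N,I}^2\lesssim N^22^{-l}(H_N^2+h_N^2).
\]
Telescoping up to $2^l=N^2$ proves \eqref{log}.

The first two terms in \eqref{log} are square summable, by the Littlewood--Paley inequality $\sum_N\|P_Nf\|_{L^p}^2\lesssim\|f\|_{L^p}^2$ for $1<p\le2$. It remains to show that $h_N$ decays like a power of $N$.

Since $h_N\lesssim1$, we already know that $G_N\lesssim\log(2N)$. For dyadic $K$ we have
\[
P_K=\sum_{j=1}^3\Big[\prod_{l<j}(1-P_{K,l})\Big]P_{K,j}P_K,
\]
and the brackets are convolutions with measures of bounded mass. Sobolev's inequality in $x'$ gives $\|\phi_k\|_{L^2_{x_j}L^\infty_{x'}}\lesssim\|\phi_k\|_{H^2}$. So by H\"older's inequality
\[
\|\phi_kP_KG\|_{L^2(I;L^2)}\lesssim K^{-\frac12}\|\phi_k\|_{H^2}\|G\|_{K,I} .
\]
We use this for $K>N^{1/2}$. For the rest of $h_k$, the inclusion $H^1\cdot H^2\subset H^1$ and \eqref{product} give
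\[
\Big\|\phi_k\sum_{K\le N^{1/2}}P_KG\Big\|_{L^2_\sigma H^1}+\|X\na\phi_k\|_{L^2_\sigma H^1}\lesssim N^{\frac12}\|\phi_k\|_{H^2},
\]
and $P_N$ maps $H^1$ to $L^2$ with norm $O(N^{-1})$. Altogether,
\[
h_N\lesssim N^{-\frac12}+\sum_{K>N^{1/2}}K^{-\frac12}G_K\lesssim N^{-\frac14}\log(2N).
\]
Inserting this into \eqref{log} yields $\sum_{N\ge1}G_N^2<\infty$, which completes the proof.
\end{proof}

\end{document}
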